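\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{On the Lasry \& Lions price formation model\\ with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the price formation model of Lasry \& Lions on the real line when buyers and vendors are initially distributed according to arbitrary measures, which may overlap and have infinite mass. We give a necessary and sufficient condition for existence, find the exact lifespan, and prove uniqueness with no growth assumption on the solution. Every global solution has a single, real analytic price after a finite time. This price stays within half a transaction cost of a level set of a monotone solution of the heat equation, and the constant one half is optimal. For finite masses we characterise the data for which the price converges, and we expand the price to every order allowed by the moments of the data.

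\medskip
\noindent{\bf R\'esum\'e.} Pour des donn\'ees initiales mesures quelconques, nous d\'eterminons le temps de vie exact des solutions du mod\`ele de Lasry \& Lions et d\'emontrons leur unicit\'e. Toute solution globale poss\`ede, apr\`es un temps fini, un prix unique et analytique, dont nous pr\'ecisons le comportement en temps long.
\end{abstract}

\section{Introduction}

In the model of J.-M. Lasry and P.-L. Lions \cite{LL}, the reservation prices of the buyers and vendors of a good diffuse on the real line. The two groups trade where they meet, at the price $p(t)$, and each trade puts its two participants back at a distance $a>0$, the transaction cost. If $f^+$ and $f^-$ are the densities of buyers and vendors, then $f=f^+-f^-$ solves
\begin{align}
f_t-f_{xx}&=\lambda(t)\big(\delta(x-p(t)+a)-\delta(x-p(t)-a)\big),\qquad x\in\R,\ t>0,\label{eq:1}\\
\lambda(t)&=-f_x(p(t),t),\qquad f(p(t),t)=0.\label{eq:2}
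\end{align}
We prescribe the initial values of $f^+$ and $f^-$ as two non-negative, non-zero Radon measures $\mu^+$ and $\mu^-$. By a \emph{classical solution} on $(0,T)$ we mean a pair $p\in C([0,T))$, $f\in C(\R\times(0,T))$ with the following properties: $f$ is non-negative to the left of the graph of $p$, non-positive to its right and smooth near it; \eqref{eq:1}--\eqref{eq:2} hold in the sense of distributions; and $f^\pm(\cdot,t)\to\mu^\pm$ vaguely as $t\to0$. The natural compatibility condition is
\[
\text{(A1)}\qquad \ell:=\sup\supp\mu^+\le r:=\inf\supp\mu^-,\quad\text{and $\mu^+,\mu^-$ have no common atom.}
\]

Without (A1) there may be several prices, and a weak formulation is needed. Let $L=\partial_t-\partial_x^2$, and let $Su(x)=u(x+a)$ be the shift, acting also on measures. Functions are extended by zero to negative times. A \emph{solution} on $(0,T)$, $0<T\le\infty$, consists of non-negative $f^\pm\in L^1_{loc}(\R\times[0,T))$ with $f^+f^-=0$ a.e., and a non-negative Radon measure $\Lambda$ on $\R\times[0,T)$, the volume of trade, such that
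\begin{gather}
Lf^\pm=\mu^\pm\otimes\delta_{t=0}+S^{\pm1}\Lambda-\Lambda\quad\text{in }\mathcal D'(\R\times(-\infty,T)),\label{eq:weak}\\
\Lambda([x,x+a]\times[0,\tau])\to0\quad\text{as }|x|\to\infty,\text{ for every }\tau<T.\label{eq:inf}
\end{gather}
Condition \eqref{eq:inf} excludes trade at infinity. We shall see that it is automatic for classical solutions and that it cannot be omitted in general.

Local existence on the line was proved in \cite{MMPW}, and bounded intervals are treated in \cite{CGGK,GG,CMW}. Our starting point is the note of Caffarelli, Markowich and Pietschmann \cite{CMP}, which reduces the problem to the heat equation by summing translates of $f^\pm$. For data in $L^1\cap L^\infty$ with one strict sign change, it gives global existence and the law $p(t)\sim q_\infty\sqrt t$, and for equal masses it states convergence of the price with error $O(t^{-1/2})$. Markowich, Teichmann and Wolfram \cite{MTW} obtain $p(t)=q_\infty\sqrt t+O(1)$, also for fluctuating market sizes, assuming a first moment and a Lipschitz transformed datum. Burger, Caffarelli, Markowich and Wolfram \cite{BCMW1} derive the system \eqref{eq:weak} as the limit of a Boltzmann type model. For Schwartz data, overlapping or not, they identify this limit by formula \eqref{eq:formula} below.

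Here we remove the hypotheses on the data. We show that a global solution exists if and only if
\[
\text{(A2)}\qquad \mu^+([0,\infty))+\mu^-((-\infty,0])<\infty
\]
and $\int e^{-\eps z^2}d(\mu^++\mu^-)<\infty$ for all $\eps>0$. Note that (A1) implies (A2). The solution is unique, and it becomes classical after a finite time even if (A1) fails (Section~\ref{sec:heat}). In Section~\ref{sec:asym} we locate the price of every such solution with an optimal error bound. We then derive its asymptotics for finite and infinite masses. For equal finite masses the price need not converge, and under a third moment the rate of convergence is $t^{-1}$, with an explicit constant.

Throughout, $G(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$ for $t>0$ and $G=0$ for $t\le0$. The letter $C$ denotes constants that may depend on $a$.

\section{Reduction to the Heat Equation}\label{sec:heat}

In this section we show that every solution is given by one explicit formula, and we determine when that formula makes sense. For $t>0$ put
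\[
g^\pm(\cdot,t)=G(\cdot,t)*\mu^\pm,\qquad A=\sum_{n\ge0}S^ng^+,\qquad B=\sum_{n\ge0}S^{-n}g^-,
\]
with values in $(0,\infty]$, and let
\[
T_*=\sup\Big\{t>0:\int e^{-z^2/4t}\,d(\mu^++\mu^-)(z)<\infty\Big\},\qquad \sup\emptyset=0 .
\]
When $A$ and $B$ are finite, $F=A-B$ is the transform of \cite{CMP}. We write $F^\pm$ for its positive and negative parts.

We use Widder's theorem \cite{W}: a non-negative solution of the heat equation in a strip $\R\times(t_1,t_2)$, continuous up to $t=t_1$ and vanishing there, is identically zero. It has the following standard consequence.

\begin{lemma}\label{lem:riesz}
Let $v\in L^1_{loc}(\R\times(-\infty,T))$ be non-negative and vanish for $t<0$. If $Lv=\omega$ is a non-negative measure, then $v$ equals the space-time convolution $G*\omega$ a.e.
\end{lemma}

\begin{proof}
Let $\omega_K$ be the restriction of $\omega$ to a compact set $K$, and let $\rho\ge0$ be a mollifier supported in $t>0$. The smooth function $u=\rho*(v-G*\omega_K)$ vanishes for $t\le0$ and satisfies $Lu\ge0$. It is bounded below by $-\rho*G*\omega_K$, which tends to $0$ as $|x|\to\infty$, uniformly for bounded $t$. Hence $u\ge0$ by the minimum principle. Removing the mollifier and letting $K$ increase, we get $v\ge G*\omega$. The difference is a non-negative solution of the heat equation that vanishes for $t<0$, so it is zero.
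\end{proof}

\begin{theorem}\label{thm:formula}
If there is a solution on $(0,T)$, then $T\le T_*$, condition {\rm(A2)} holds, and
\begin{equation}\label{eq:formula}
f^+=F^+-SF^+,\qquad f^-=F^--S^{-1}F^-,\qquad \Lambda=L\min(A,B).
\end{equation}
\end{theorem}

The idea is to work with the heat potential of $\Lambda$, which is finite however fast $f$ grows. The propagation of signs along $x+a\mathbb Z$ used below is taken from \cite{BCMW1}.

\begin{proof}
Let $W=G*\Lambda$ and $\tau<T$. We have
\[
\int_0^\tau\!\!\int_x^{x+a}W\le\sum_{j\in\mathbb Z}k_j\,\Lambda\big([x+ja,x+(j+1)a]\times[0,\tau]\big),
\]
where the numbers $k_j=\sup_{y\in[ja,(j+1)a]}\int_0^\tau\!\int_0^aG(z-y,t)\,dz\,dt$ are summable. By \eqref{eq:inf}, $W$ is locally integrable and
\begin{equation}\label{eq:Wdecay}
\int_0^\tau\!\!\int_x^{x+a}W\to0\qquad\text{as }|x|\to\infty .
\end{equation}
The functions $f^\pm+W$ are non-negative, and $L(f^\pm+W)=\mu^\pm\otimes\delta_{t=0}+S^{\pm1}\Lambda$. Lemma~\ref{lem:riesz} gives
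\begin{equation}\label{eq:fW}
f^\pm+W=g^\pm+S^{\pm1}W\quad\text{a.e.}
\end{equation}
In particular $g^\pm$ is finite a.e.\ in $\R\times(0,T)$, which forces $T\le T_*$.

Since $f^+\ge0$, iterating \eqref{eq:fW} gives $W\le A+S^NW$ for every $N$. By \eqref{eq:Wdecay}, $S^NW\to0$ in $L^1_{loc}$, so $W\le A$. In the same way $W\le B$.

For the opposite inequality, note that \eqref{eq:fW} implies
\[
f^++Sf^-=g^++Sg^->0 .
\]
For a.e.\ $(x,t)$, this relation, \eqref{eq:fW} and $f^+f^-=0$ hold at all the points $(x+na,t)$, $n\in\mathbb Z$. If $f^+(x,t)=0$, then $f^-(x+a,t)>0$, and so $f^+(x+a,t)=0$. By induction $f^+(x+na,t)=0$ for all $n\ge0$, and \eqref{eq:fW} gives $W(x,t)\ge A(x,t)$. Likewise $f^-(x,t)=0$ gives $W(x,t)\ge B(x,t)$. One of the two cases occurs, and therefore
\[
W=\min(A,B)\quad\text{a.e.}
\]

Suppose that $\mu^+([0,\infty))=\infty$. Since $\sum_{n\ge0}G(x+na-z,t)\ge G(a,t)$ for $z\ge x$, we then have $A\equiv\infty$, and so $W=B$. As $SB\ge B>0$, this contradicts \eqref{eq:Wdecay}. The same argument applies to $\mu^-$, so (A2) holds.

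We next check that $A$ and $B$ are finite. We have $A(\cdot,t)=G(\cdot,t)*\alpha$ and $B(\cdot,t)=G(\cdot,t)*\beta$, where $\alpha=\sum_{n\ge0}S^n\mu^+$ and $\beta=\sum_{n\ge0}S^{-n}\mu^-$. Moreover
\[
\alpha([-R,R])\le(1+2R/a)\,\mu^+([-R,\infty)),
\]
and similarly for $\beta$. Thus (A2) alone implies
\begin{equation}\label{eq:alphabeta}
\int e^{-z^2/4t}\,d(\alpha+\beta)(z)<\infty\qquad\text{for }0<t<T_*,
\end{equation}
and $A,B$ are finite. Finally $g^+=A-SA$, $g^-=B-S^{-1}B$, $A-W=F^+$ and $B-W=F^-$. These identities turn \eqref{eq:fW} into \eqref{eq:formula}.
\end{proof}

\begin{theorem}[Existence and Uniqueness]\label{thm:exist}
A solution on $(0,T)$ exists if and only if {\rm(A2)} holds and $T\le T_*$. It is unique. For each $t\in(0,T)$ the function $f(\cdot,t)$ has the same sign as $F(\cdot,t)$, and its zero set is finite and non-empty.
\end{theorem}

\begin{proof}
Necessity and uniqueness are contained in Theorem~\ref{thm:formula}. Assume (A2) and $T\le T_*$. By \eqref{eq:alphabeta}, $A$ and $B$ are locally integrable up to $t=0$, with $LA=\alpha\otimes\delta_{t=0}$ and $LB=\beta\otimes\delta_{t=0}$. They are real analytic on $\R\times(0,T_*)$, because the integrals defining them converge locally uniformly for complex $(x,t)$ with $\mathrm{Re}\,(1/t)>1/T_*$.

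The minimum $W=\min(A,B)$ of two supersolutions is a supersolution, so $\Lambda=LW$ is a non-negative measure. Define $f^\pm$ by \eqref{eq:formula}. Then \eqref{eq:fW} holds, and hence so does \eqref{eq:weak}. Since
\[
F-SF=g^++Sg^->0,
\]
the function $f^+$ is positive where $F>0$ and zero elsewhere, while $f^-$ is positive where $F<0$ and zero elsewhere. As $x\to+\infty$,
\[
\int_0^\tau\!\!\int_x^{x+a}W\le\int_0^\tau\!\!\int_x^{x+a}A=\int_0^\tau\!\!\int_x^\infty g^+\to0,
\]
and $B$ gives the same conclusion as $x\to-\infty$. Testing $\Lambda=LW$ with the translates of a fixed cut-off function, we obtain \eqref{eq:inf}.

Now fix $t$. On $[0,a]$ the continuous functions $S^NA(\cdot,t)$ decrease to $0$, so $A(x,t)\to0$ as $x\to+\infty$ by Dini's theorem. Since $SB\ge B>0$, the function $B(\cdot,t)$ has a positive lower bound on $[0,\infty)$. Arguing in the same way at $-\infty$, we find $R,c>0$, depending on $t$, such that
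\begin{equation}\label{eq:far}
F(x,t)\ge c\ \text{ for }x\le-R,\qquad F(x,t)\le-c\ \text{ for }x\ge R .
\end{equation}
By analyticity the zero set is finite, and by \eqref{eq:far} it is not empty.
\end{proof}

We now return to the free boundary problem. The monotonicity of $F/G$ used in the next proof is a form of the total positivity of the Gaussian kernel \cite{K}.

\begin{theorem}[The Free Boundary]\label{thm:price}
\begin{enumerate}
\item[\rm(i)] Every classical solution is a solution, with $\Lambda=\lambda(t)\delta(x-p(t))$.
\item[\rm(ii)] Under {\rm(A1)}, a classical solution on $(0,T)$ exists if and only if $T\le T_*$, and it is unique. The price is real analytic on $(0,T)$, $p(0)=(\ell+r)/2$, and $\lambda>0$.
\item[\rm(iii)] For every global solution there is a time $t_0$ after which $f(\cdot,t)$ has exactly one zero $p(t)$. For $t>t_0$ the function $p$ is real analytic, and \eqref{eq:1}--\eqref{eq:2} hold with $\lambda>0$.
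\end{enumerate}
\end{theorem}

\begin{proof}
(i) Near the graph of $p$, the chain rule gives $\partial_tf^+=1_{\{x<p\}}f_t$ and $\partial_xf^+=1_{\{x<p\}}f_x$. Hence, near the graph,
\begin{equation}\label{eq:kink}
Lf^+=-\lambda(t)\delta(x-p(t)),\qquad \lambda\ge0,
\end{equation}
and the same holds for $f^-$. Together with \eqref{eq:1}, this gives $Lf^\pm=S^{\pm1}\Lambda-\Lambda$ for $t>0$. Test the equation for $f^+$ with a function $\varphi\in C_c^\infty(\R)$ equal to $1$ near $p(0)$ and to $0$ near $p(0)-a$. Since the local masses of $f^+(\cdot,t)$ stay bounded as $t\to0$, we find that $\lambda$ is integrable near $t=0$. We can therefore pass to the limit $t\to0$ and obtain \eqref{eq:weak}. Condition \eqref{eq:inf} holds because $p$ is bounded on $[0,\tau]$.

Before proving (ii) and (iii) we make an observation. Suppose that $F(\cdot,t)$ has a single zero $p(t)$, and that it is simple, for all $t$ in an open interval. Then $p$ is analytic by the implicit function theorem, and $f=F$ for $|x-p(t)|<a$. The computation \eqref{eq:kink}, applied to $F$, gives $\Lambda=-LF^+=\lambda\,\delta(x-p)$ with $\lambda=-F_x(p,t)>0$. So \eqref{eq:1}--\eqref{eq:2} hold on that interval.

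(ii) Necessity and uniqueness follow from (i) and Theorem~\ref{thm:exist}. For existence, translate so that $\ell=-r$. Then $\alpha$ is supported in $(-\infty,-r]$ and $\beta$ in $[r,\infty)$, and neither is concentrated at $0$. Hence
\[
\partial_x\,\frac{F(x,t)}{G(x,t)}=\frac1{2t}\int z\,e^{xz/2t-z^2/4t}\,d(\alpha-\beta)(z)<0 .
\]
So the zero of $F(\cdot,t)$ is unique and simple, and the observation applies on $(0,T_*)$.

It remains to examine $t\to0$. Fix $x<0$ and let $d=r-x$. By dominated convergence,
\[
(4\pi t)^{1/2}e^{d^2/4t}B(x,t)\to\mu^-(\{r\}).
\]
The same multiple of $A(x,t)$ tends to $\infty$ if $\alpha$ charges the interval $(2x-r,r)$. If it does not, then $r=0$ and $0$ is an atom of $\mu^+$. In that case the multiple of $A$ is at least $\mu^+(\{0\})>0$, while $\mu^-(\{0\})=0$. In both cases $F(x,t)>0$, that is $p(t)>x$, for small $t$. By symmetry $p(t)\to0$.

Next, $\limsup_{t\to0}\int_IW(y,t)\,dy\le\min(\alpha(I),\beta(I))$ for every compact interval $I$. Apply this to $[-R,-\eps]$, $[-\eps,\eps]$ and $[\eps,R]$, and let $\eps\to0$. As there is no common atom, $W(\cdot,t)\to0$ in $L^1_{loc}$. By \eqref{eq:fW}, $f^\pm(\cdot,t)\to\mu^\pm$ vaguely.

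(iii) Let $F_1=F(\cdot,1)$, and take $R,c$ from \eqref{eq:far} at time $1$. With $\xi=x/2t$, the semigroup property gives
\[
\frac{F(x,1+t)}{G(x,t)}=\int e^{\xi z-z^2/4t}F_1(z)\,dz .
\]
We differentiate in $\xi$ and use that $zF_1(z)\le-c|z|$ for $|z|\ge R$. Of the two half-lines $\pm z\ge R$ we keep only one, on which $\xi z\ge|\xi|R$. The derivative is then at most
\[
e^{|\xi|R}\Big(R\int_{-R}^R|F_1|\,dz-c\int_R^\infty ze^{-z^2/4t}\,dz\Big)
=e^{|\xi|R}\Big(R\int_{-R}^R|F_1|\,dz-2ct\,e^{-R^2/4t}\Big).
\]
For large $t$ this is negative for all $\xi$. So the zero of $F(\cdot,1+t)$ is unique and simple, and the observation applies.
\end{proof}

\begin{remark}
Uniqueness fails without \eqref{eq:inf}. Indeed, replacing $A$ by $A+c$ for $t>0$, with a constant $c>0$, gives another triple satisfying all the other requirements.
\end{remark}

\section{Asymptotic Behaviour of the Price}\label{sec:asym}

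From now on we assume (A2) and $T_*>0$. Let $\nu^+$ be $\mu^+$ moved to the right by $a/2$, let $\nu^-$ be $\mu^-$ moved to the left by $a/2$, and put $\nu=\nu^++\nu^-$. We define the excess demand and its heat evolution by
\[
H_I(y)=\nu^+((y,\infty))-\nu^-((-\infty,y]),\qquad H(\cdot,t)=G(\cdot,t)*H_I .
\]
Then $h:=-H_x=G(\cdot,t)*\nu$ is positive. With $E(y,t)=\int_y^\infty G(z,t)\,dz$ we also have
\begin{equation}\label{eq:H}
H(x,t)=\int E(x-w,t)\,d\nu^+(w)-\int E(w-x,t)\,d\nu^-(w).
\end{equation}
The function $H(\cdot,t)$ is strictly decreasing and takes both signs. We denote its zero by $Q(t)$. For finite masses $Q(t)$ is a quantile of $h(\cdot,t)$. A description of the price of this kind was found in \cite{BCMW2} for a limit model with vanishing transaction cost. We show that it remains accurate for $a>0$.

\begin{theorem}\label{thm:Q}
For every $t\in(0,T_*)$ the function $f(\cdot,t)$ has a zero at distance less than $a/2$ from $Q(t)$. In particular
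\[
|p(t)-Q(t)|<a/2
\]
for all $t\in(0,T_*)$ under {\rm(A1)}, and for all large $t$ for any global solution. The constant $a/2$ cannot be lowered, even for large $t$.
\end{theorem}

\begin{proof}
Integrating the series for $A$ and $B$ term by term, we get
\begin{equation}\label{eq:mean}
\int_{x-a/2}^{x+a/2}F(y,t)\,dy=\int_{x-a/2}^\infty g^+(y,t)\,dy-\int_{-\infty}^{x+a/2}g^-(y,t)\,dy=H(x,t).
\end{equation}
So $F(\cdot,t)$ has mean zero on $(Q-a/2,Q+a/2)$, and it vanishes somewhere in that interval.

For optimality, let $c>0$ and take the data given by \eqref{eq:formula} with $e^{-cx}-1$ in place of $F$. They satisfy (A1), and the solution has $F=e^{-c(x-ct)}-1$ and $p(t)=ct$. By \eqref{eq:mean},
\begin{equation}\label{eq:wave}
Q(t)-p(t)=\frac1c\log\frac{\sinh(ca/2)}{ca/2}\qquad\text{for all }t>0 .
\end{equation}
The right-hand side tends to $a/2$ as $c\to\infty$.
\end{proof}

The data in this example grow like $e^{c|x|}$, and the gap \eqref{eq:wave} is positive for every $c>0$. We now show that the gap closes for all data of subexponential growth, and that near the price the solution takes the shape of the stationary state
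\[
f_*(x)=-\max(-a,\min(x,a)).
\]

\begin{theorem}\label{thm:sub}
Assume that $\int e^{-\eps|z|}\,d(\mu^++\mu^-)<\infty$ for every $\eps>0$. Then, as $t\to\infty$,
\[
p(t)=o(t),\qquad p(t)-Q(t)\to0,\qquad \lambda(t)\sim\frac{h(p(t),t)}a,\qquad\frac{f(p(t)+x,t)}{\lambda(t)}\to f_*(x),
\]
the last limit being locally uniform in $x$.
\end{theorem}

\begin{proof}
Fix $0<\eps\le1/a$ and take $x=\eps t$ in \eqref{eq:H}. The first integrand tends to $0$. It is at most $1$ for $w\ge0$, and at most $e^{-(\eps t-w)^2/4t}\le e^{-\eps|w|/2}$ for $w<0$. So the first integral tends to $0$ by dominated convergence. By Fatou's lemma the second has a positive lower limit. Hence $Q(t)<\eps t$ for large $t$, and by symmetry $Q(t)>-\eps t$. Theorem~\ref{thm:Q} now gives $p(t)=o(t)$.

Let $\Theta(y,t)=a\sum_{n\ge0}G(y+(n+\frac12)a,t)$. Then
\begin{equation}\label{eq:FTheta}
aF(x,t)=\int\Theta(x-w,t)\,d\nu^+(w)-\int\Theta(w-x,t)\,d\nu^-(w).
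\end{equation}
By Poisson summation, for $t\ge1$,
\begin{equation}\label{eq:poisson}
\Theta(y,t)+\Theta(-y,t)=1+\zeta(y,t),\qquad|\zeta|+|\zeta_y|\le Ce^{-4\pi^2t/a^2}.
\end{equation}
Comparing a Riemann sum with its integral, we have $|\Theta_y+G|\le\frac a2\int_y^\infty|G_{zz}|\,dz$. For $y\ge\sqrt{2t}$ the last integral equals $\frac y{2t}G(y,t)$. For $0\le y\le\sqrt{2t}$ it is at most $C/t\le Ct^{-1/2}G(y,t)$. Using \eqref{eq:poisson} for negative $y$, we obtain for all $y$
\[
|\Theta_y(y,t)+G(y,t)|\le C\big(t^{-1/2}+|y|/t\big)G(y,t)+Ce^{-4\pi^2t/a^2}1_{\{y<0\}} .
\]
We insert this in the derivative of \eqref{eq:FTheta}. With
\[
I(x,t)=\int\frac{|x-w|}t\,G(x-w,t)\,d\nu(w),\qquad N(x)=\nu^+((x,\infty))+\nu^-((-\infty,x)),
\]
the result, together with the obvious bound on $h_x$, is
\begin{equation}\label{eq:key}
|aF_x+h|\le C\big(t^{-1/2}h+I+e^{-4\pi^2t/a^2}N\big),\qquad|h_x|\le I/2 .
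\end{equation}

Let $|x|\le\eps t$, with $t$ large depending on $\eps$. Keeping only a bounded part of $\nu$, we see that $h(x,t)\ge e^{-\eps^2t/2}$. By (A2) and the growth assumption, $N(x)\le C_\eps e^{\eps|x|}\le C_\eps e^{\eps^2t}$. Hence $e^{-4\pi^2t/a^2}N\le\eps h$.

The part of $I$ where $|x-w|\le8\eps t$ is at most $8\eps h$. Where $|x-w|>8\eps t$, the integrand is at most
\[
Ce^{-(x-w)^2/8t}\le Ce^{-\eps|x-w|}\le Ce^{-3\eps^2t}e^{-\eps|w|/2},
\]
so this part is at most $\eps h$. Thus \eqref{eq:key} gives
\[
|aF_x+h|+|h_x|\le C\eps h\qquad\text{for }|x|\le\eps t\text{ and large }t,
\]
with $C$ independent of $\eps$.

Since $p(t)=o(t)$ and $\eps$ is arbitrarily small, it follows that $aF_x(p+x,t)/h(p,t)\to-1$ locally uniformly in $x$. Therefore $a\lambda\sim h(p,t)$ and $F(p+x,t)/\lambda\to-x$ locally uniformly. Formula \eqref{eq:formula} gives the limit $f_*$. Finally, by \eqref{eq:mean} and $|p-Q|<a/2$,
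\[
0=H(Q,t)/\lambda=-a(Q-p)+o(1).\qedhere
\]
\end{proof}

The next statement extends the $\sqrt t$ law to infinite masses. It also shows that the family of stationary states attracts all its perturbations of finite mass, however large.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\rm(i)] Suppose that $\mu^+([-R,\infty))\sim c_+R^\sigma$ and $\mu^-((-\infty,R])\sim c_-R^\sigma$ as $R\to\infty$, with $\sigma\ge0$ and $c_\pm>0$. Then $p(t)/\sqrt t$ converges to the unique zero $q_\infty$ of
\[
K(q)=\int_0^\infty y^\sigma\big(c_+G(y+q,1)-c_-G(y-q,1)\big)\,dy .
\]
\item[\rm(ii)] Let $\rho>0$. Suppose that $\mu^+-\rho1_{\{x<0\}}dx$ and $\mu^--\rho1_{\{x>0\}}dx$ are finite signed measures, of total masses $\eta^+$ and $\eta^-$. Then $p(t)\to p_\infty=(\eta^+-\eta^-)/2\rho$, and $f(x,t)\to\frac\rho af_*(x-p_\infty)$ locally uniformly.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) As $t\to\infty$, $t^{-\sigma/2}H_I(\sqrt t\,y)$ tends to $c_+|y|^\sigma$ for $y<0$ and to $-c_-y^\sigma$ for $y>0$, and it is bounded by a multiple of $(1+|y|)^\sigma$. Hence $t^{-\sigma/2}H(\sqrt t\,q,t)\to K(q)$. The function $K$ is strictly decreasing and takes both signs, so $Q(t)/\sqrt t\to q_\infty$. Now apply Theorem~\ref{thm:Q}.

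(ii) The function $H_I(y)+\rho y$ is bounded, with limits $\eta^++\rho a/2$ at $-\infty$ and $-\eta^--\rho a/2$ at $+\infty$. Hence $H(x,t)\to\rho(p_\infty-x)$ and $Q(t)\to p_\infty$. Since $\nu-\rho\,dx$ is a finite measure, $h\to\rho$ uniformly. Now apply Theorem~\ref{thm:sub}.
\end{proof}

We finally consider finite masses $M^\pm=\mu^\pm(\R)$. Let $\Phi$ be the standard normal distribution function, and put
\[
M=M^++M^-,\qquad\bar\nu=\nu/M,\qquad\gamma=\Phi^{-1}(M^+/M),\qquad s=\sqrt{2t}.
\]
The following regularised mean of $\bar\nu$ is finite without any moment assumption:
\[
m(t)=\int_\R\int_0^we^{\gamma y/s-y^2/2s^2}\,dy\,d\bar\nu(w).
\]

\begin{theorem}\label{thm:finite}
Let $M^\pm<\infty$ and $t\to\infty$.
\begin{enumerate}
\item[\rm(i)] With no further assumption, $p(t)/s\to\gamma$ and
\[
p(t)=Q\Big(t-\frac{a^2}{24}\Big)+O(t^{-3/2}),\qquad p(t)-\gamma s=(1+o(1))\,m(t)+o(1).
\]
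In particular, the price has a finite limit if and only if $M^+=M^-$ and $m(t)$ has a finite limit. The two limits then agree.
\item[\rm(ii)] If $\int|z|^k\,d(\mu^++\mu^-)<\infty$ for an integer $k\ge1$, then
\[
p(t)=\gamma s+\sum_{j=1}^kc_js^{1-j}+o(s^{1-k}),
\]
where $c_j$ depends only on $a$, $\gamma$ and the first $j$ moments of $\bar\nu$. If $\kappa_2,\kappa_3$ denote the second and third central moments of $\bar\nu$, then
\[
c_1=\frac1M\int z\,d(\mu^++\mu^-)+\frac a2\,\frac{M^+-M^-}M,\qquad c_2=\frac\gamma2\Big(\kappa_2-\frac{a^2}{12}\Big),\qquad c_3=\frac{\gamma^2-1}6\,\kappa_3 .
\]
In particular, for $M^+=M^-$ and $k=3$,
\[
p(t)=c_1-\frac{\kappa_3}{12\,t}+o\Big(\frac1t\Big).
\]
\end{enumerate}
\end{theorem}

The series in (ii) is of Cornish--Fisher type \cite{CF}, and the term $-a^2/12$ is Sheppard's correction for grouped data.

\begin{proof}
Formula \eqref{eq:H} now reads
\[
H(x,t)=\int E(x-w,t)\,d\nu(w)-M^-=M\Big(\Phi(\gamma)-\int\Phi\Big(\frac{x-w}s\Big)\,d\bar\nu(w)\Big).
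\]
Hence $H(sy,t)\to M(\Phi(\gamma)-\Phi(y))$ and $s\,h(sy,t)\to M\Phi'(y)$, locally uniformly in $y$. It follows that $Q/s\to\gamma$, and that $p/s\to\gamma$ by Theorem~\ref{thm:Q}.

By \eqref{eq:FTheta} and \eqref{eq:poisson},
\[
aF(x,t)=\int\Theta(x-w,t)\,d\nu(w)-M^-+O(e^{-4\pi^2t/a^2}).
\]
Define $b_j$ by $\sum_jb_j\xi^j=\frac{\xi/2}{\sinh(\xi/2)}$, so that $b_0=1$, $b_1=b_3=0$ and $b_2=-1/24$. The Euler--Maclaurin formula for the midpoint rule gives, for every $k$,
\[
\Big|\Theta-\sum_{j=0}^kb_ja^j\partial_y^jE\Big|\le C_k\int_\R|\partial_y^{k+1}G|\,dy=O(s^{-k-1}).
\]
Therefore, uniformly in $x$,
\begin{equation}\label{eq:EM}
aF=\sum_{j=0}^kb_ja^j\partial_x^jH+O(s^{-k-1}).
\end{equation}

(i) Take $k=3$ and $t'=t-a^2/24$. Since $H_t=H_{xx}$ and $H_{tt}=O(t^{-2})$, \eqref{eq:EM} becomes $aF(x,t)=H(x,t')+O(t^{-2})$. Thus $H(p(t),t')=O(t^{-2})$. Between $p(t)$ and $Q(t')$ we have $h(\cdot,t')\sim M\Phi'(\gamma)/s$, so $p(t)-Q(t')=O(t^{-3/2})$.

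For the second formula we use the identity
\[
\Phi(\gamma)-\Phi(\gamma-w/s)=\frac{\Phi'(\gamma)}s\int_0^we^{\gamma y/s-y^2/2s^2}\,dy,
\]
which gives $H(\gamma s,t)=M\Phi'(\gamma)m(t)/s$. On the other hand,
\[
H(\gamma s,t)=\int_{\gamma s}^{Q}h\,dx=(1+o(1))\,(Q-\gamma s)\,M\Phi'(\gamma)/s .
\]
So $Q-\gamma s=(1+o(1))m(t)$, and $p-Q\to0$ by Theorem~\ref{thm:sub}. The convergence criterion follows, because $\gamma=0$ exactly when $M^+=M^-$.

(ii) The mean of $\bar\nu$ is the number $c_1$ in the statement. Translating the data translates $p$, so we may assume that this mean is zero. Let $m_i=\int w^i\,d\bar\nu$. All derivatives of $\Phi$ are bounded and uniformly continuous. So Taylor's formula and dominated convergence give, for $j\le k$ and uniformly in $y$,
\[
\int\Phi^{(j)}(y-w/s)\,d\bar\nu(w)=\sum_{i=0}^{k-j}\frac{(-1)^im_i}{i!\,s^i}\,\Phi^{(i+j)}(y)+o(s^{j-k}).
\]
Inserting this in \eqref{eq:EM}, we find
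\[
\frac aMF(sy,t)=\Phi(\gamma)-P(y,1/s)+o(s^{-k}),\qquad P(y,\eps)=\sum_{n=0}^kd_n\eps^n\Phi^{(n)}(y),
\]
where $d_n=\sum_{i+j=n}(-1)^im_i\,b_ja^j/i!$. We have $P(y,0)=\Phi(y)$ and $\Phi'(\gamma)>0$. So near $(\gamma,0)$ the equation $P(y,\eps)=\Phi(\gamma)$ defines an analytic function $y(\eps)$, whose $j$th Taylor coefficient depends only on $\gamma$ and $d_1,\dots,d_j$ for $j\le k$. Since $p/s\to\gamma$ and $P_y$ is bounded below near $(\gamma,0)$, we conclude that
\[
p(t)/s=y(1/s)+o(s^{-k}).
\]
This is the expansion. Finally $d_1=0$, $d_2=\kappa_2/2-a^2/24$ and $d_3=-\kappa_3/6$. With $\Phi''=-y\Phi'$ and $\Phi'''=(y^2-1)\Phi'$ we get
\[
y(\eps)=\gamma+\gamma d_2\eps^2-(\gamma^2-1)d_3\eps^3+O(\eps^4),
\]
which gives $c_2$ and $c_3$.
\end{proof}

\begin{remark}
Equal masses do not by themselves stabilise the price, even for the data admitted in \cite{CMP}. For $0<\theta<1$, take the initial datum equal to $-2xe^{-x^2}$ for $x<0$ and to $-\theta x(1+x^2)^{-1-\theta/2}$ for $x\ge0$. It is bounded and integrable, it changes sign once, and $M^+=M^-=1$. Here
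\[
m(t)=\int_0^\infty e^{-y^2/4t}\big(\bar\nu((y,\infty))-\bar\nu((-\infty,-y))\big)\,dy,
\]
and the bracket is asymptotic to $\frac12y^{-\theta}$. By Theorem~\ref{thm:finite}(i),
\[
p(t)\sim2^{-1-\theta}\,\Gamma\Big(\frac{1-\theta}2\Big)\,t^{(1-\theta)/2}\to\infty .
\]
So every growth exponent between $0$ and $1/2$ occurs with equal masses.
\end{remark}

\begin{remark}
In the notation of \cite{CMP}, where $\mathrm{erf}(u)=E(u,1)$, our constant $q_\infty=\sqrt2\,\gamma$ satisfies $\mathrm{erf}(q_\infty)=M^-/(M^++M^-)$. This agrees with the value derived in \cite[Section~4]{MTW}. The ratio $M^-/M^+$ printed in the arXiv version of \cite{CMP} should be corrected accordingly.
\end{remark}

\end{document}
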